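# A logarithmic barrier proof of weak well-posedness for stochastic delay equations with Hölder coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik and Scheutzow proved that a non-degenerate stochastic delay equation is weakly well posed when its diffusion coefficient is Hölder continuous of order β > 1/2. We give a short proof under weaker hypotheses. A logarithmic barrier steers the Euler scheme along an arbitrary weak solution. One application of Itô's formula shows both that the scheme stays close to the solution and that the steering is cheap. The same computation proves their contraction theorem. We also show that uniqueness can fail for every β < 1/2.

## 1. Introduction

Let $\mathcal C=C([-r,0];\mathbb R^n)$ with the supremum norm $\|\cdot\|$. For a path $X$, let $X_t=X(t+\cdot)\in\mathcal C$ be its segment at time $t$. We write $|\cdot|$ for the Euclidean and Frobenius norms. Consider
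$$
dX(t)=a(X_t)\,dt+\sigma(X_t)\,dW(t),\qquad X_0=x\in\mathcal C, \tag{1}
$$
where $a:\mathcal C\to\mathbb R^n$ and $\sigma:\mathcal C\to\mathbb R^{n\times m}$. A weak solution consists of a continuous adapted process $X$ and a Brownian motion $W$, on some filtered probability space, satisfying (1). Our assumptions are as follows.

- **(A)** The drift $a$ is continuous and bounded on bounded sets, and $\langle a(x),x(0)\rangle\le K(1+\|x\|^2)$.
- **(B)** $|\sigma(x)-\sigma(y)|\le\omega(\varepsilon)$ whenever $\|x-y\|\le\varepsilon\le1$, where $0<\omega(\varepsilon)=o(\sqrt\varepsilon)$ as $\varepsilon\to0$.
- **(C)** Each $\sigma(x)$ has a right inverse of norm at most $K$.

By (B), $\sigma$ has at most linear growth. In (C) we use the right inverse of least norm, $\sigma^+=\sigma^\top(\sigma\sigma^\top)^{-1}$, which is continuous.

**Theorem 1.** *Assume (A), (B) and (C). For every $x\in\mathcal C$, equation (1) has a weak solution, and its law on $C([-r,\infty);\mathbb R^n)$ is unique. The segment process $(X_t)$ is a time-homogeneous Markov process with the Feller property.*

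### Previous results

Kulik and Scheutzow [KS, Theorem 2.1] proved these conclusions under (A), (C) and the following condition: for some $\alpha>0$ and $\beta>1/2$, and all $\|x-y\|\le1$,
$$
\langle a(x)-a(y),x(0)-y(0)\rangle\le K\|x-y\|^{1+\alpha},\qquad |\sigma(x)-\sigma(y)|\le K\|x-y\|^\beta. \tag{H}
$$
Since (H) implies (B), Theorem 1 contains their theorem. They remark that a modification of their proof removes the first inequality in (H).

Their method is generalized coupling, which builds on [HMS]. One adds a control to a well-posed approximating equation so that it follows a given solution, and then removes the control by Girsanov's theorem. The method has since been adapted to stochastic PDEs and singular drifts [BM, Ha1, Ha2]. Hamaguchi and Taguchi [HT] applied it to the Euler scheme for functional equations with locally Hölder coefficients. By optimizing over control parameters they obtain error rates, and uniqueness in law as a by-product.

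### What is new

We keep the strategy of [KS] and, like [HT], approximate by the Euler scheme. The new ingredient is the control.

The linear control of [KS] lets the two processes separate, and the main work is to show that this is unlikely. That requires an exponential maximal inequality, proved by time changes and Fernique's theorem, and a balance between three auxiliary exponents. Their proof also uses Lipschitz approximations that preserve all the hypotheses, and localization to compact sets of Hölder paths.

Our control blows up at distance $\varepsilon$, so the processes never separate. Lemma 2 gives both this fact and the cost of the control, and none of the tools just listed is needed. The Feller and Markov properties then follow without repeating the coupling argument.

Feedback of this kind is familiar in control theory as funnel control [BIR], and the logarithm below is a standard barrier Lyapunov function [TGT]. To my knowledge, its use for weak uniqueness is new.

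**Sections 2–4 contain the whole proof of Theorem 1.** The last two sections are complements. Section 5 derives the contraction theorem [KS, Theorem 2.2] from the same lemma. Section 6 shows that the exponent 1/2 cannot be lowered. We do not treat the sensitivity results of [KS], which concern smooth coefficients.

## 2. Two lemmas

For $z\in\mathbb R^n$ with $|z|<1$, put
$$
V(z)=-\log(1-|z|^2),\qquad g(z)=\tfrac12\nabla V(z)=\frac{z}{1-|z|^2}.
$$

**Lemma 2 (barrier).** *Let $\kappa>0$ and let $\tau\le T$ be a stopping time. Let $Z$ be an Itô process on $[0,\tau]$ that starts at a deterministic point and stays in a fixed compact subset of the open unit ball. Suppose that*
$$
dZ=\big(b-4\kappa g(Z)\big)\,dt+S\,dW,\qquad \langle b,Z\rangle\le\kappa,\qquad |S|^2\le\kappa .
$$
*Then*
$$
\mathbb E\,V(Z(\tau))+3\kappa\,\mathbb E\int_0^\tau|g(Z)|^2dt\le V(Z(0))+3\kappa T .
$$

*Proof.* We have $\frac12\nabla^2V=(1-|z|^2)^{-1}\mathrm{Id}+2gg^\top$ and $(1-|z|^2)^{-1}\le1+|g|^2$. By Itô's formula, the drift of $V(Z)$ is
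$$
\frac{2\langle b,Z\rangle+|S|^2}{1-|Z|^2}+2|S^\top g|^2-8\kappa|g|^2
\le3\kappa(1+|g|^2)-6\kappa|g|^2=3\kappa-3\kappa|g|^2 .
$$
The martingale part has a bounded integrand. Integrate and take expectations. ∎

The second lemma is a standard form of Girsanov's theorem; compare [BKS, Appendix A]. We write $d_{TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$, and apply $d_{TV}$ to random elements through their laws.

**Lemma 3.** *Let $u$ be progressively measurable with $I=\int_0^T|u|^2dt<\infty$ a.s., and let $W^u=W+\int_0^\cdot u\,dt$ on $[0,T]$. Then*
$$
d_{TV}(W^u,W)\le\mathbb P(I>1)+\tfrac12\sqrt{\mathbb E[I\wedge1]} .
$$
*In particular, this distance tends to zero if $I\to0$ in probability.*

*Proof.* Switch $u$ off when $\int_0^t|u|^2ds$ reaches 1. This changes $W^u$ only on $\{I>1\}$, so it suffices to treat the case $I\le1$. Then $W^u$ is a Brownian motion under $d\mathbb Q=\exp(-\int_0^Tu\cdot dW-I/2)\,d\mathbb P$. The relative entropy of $\mathbb P$ with respect to $\mathbb Q$ is $\mathbb EI/2$. Pinsker's inequality gives $d_{TV}(\mathbb P,\mathbb Q)\le\frac12\sqrt{\mathbb EI}$. ∎

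## 3. Uniqueness

For a step $h>0$, write $[t]=h\lfloor t/h\rfloor$. Given $x\in\mathcal C$ and a continuous path $w$, define the Euler scheme $y=\Phi_h(x,w)$ by
$$
y_0=x,\qquad dy(t)=a(y_{[t]})\,dt+\sigma(y_{[t]})\,dw(t).
$$
The coefficients are constant on each grid interval, so this is an explicit recursion and $\Phi_h$ is continuous. The law of $\Phi_h(x,W)$ is the same for every Brownian motion $W$. Uniqueness in law therefore follows from the next proposition.

**Proposition 4.** *Let $a$ be continuous and assume (B) and (C). If $(X,W)$ is any weak solution of (1) on $[0,T]$, then $\Phi_h(x,W)\to X$ in law in $C([-r,T];\mathbb R^n)$ as $h\to0$.*

*Proof.* Let $h\to0$ along a sequence. By path continuity,
$$
\Delta:=\sup_{0\le t\le T}\|X_t-X_{[t]}\|\to0\quad\text{a.s.}
$$
Hence we can choose numbers $\varepsilon=\varepsilon(h)\in(0,\frac12]$ with $\varepsilon\to0$ and $\mathbb P(\Delta>\varepsilon)\to0$. Put $\kappa=\omega(2\varepsilon)^2/\varepsilon^2$. Assumption (B) says that
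$$
\varepsilon\kappa\to0. \tag{2}
$$

*Steering.* Define $Z$ and $Y=X+\varepsilon Z$ by $Z=0$ on $[-r,0]$ and
$$
dZ=-4\kappa g(Z)\,dt+S\,dW,\qquad
S(t)=\frac{\sigma(Y_{[t]})-\sigma(X_t)}{\varepsilon}\,\mathbf 1\{\|X_t-X_{[t]}\|\le\varepsilon\}.
$$
On each grid interval, $S$ depends on $Z$ only through its values up to the left endpoint. So we are solving an ordinary integral equation with a locally Lipschitz vector field and a given continuous forcing. It has a unique adapted solution up to the limit, as $L\to\infty$, of the times $\tau_L=\inf\{t:V(Z(t))\ge L\}$.

Until then $|Y-X|\le\varepsilon$. Thus $\|Y_{[t]}-X_t\|\le2\varepsilon$ whenever the indicator equals one, and so $|S|^2\le\kappa$. Lemma 2 with $b=0$ gives
$$
L\,\mathbb P(\tau_L\le T)+3\kappa\,\mathbb E\int_0^{\tau_L\wedge T}|g(Z)|^2dt\le3\kappa T .
$$
Letting $L\to\infty$, we see that $Z$ almost surely exists on all of $[0,T]$, and that
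$$
\sup_{t\le T}|Y(t)-X(t)|\le\varepsilon,\qquad \mathbb E\int_0^T|g(Z)|^2dt\le T. \tag{3}
$$

*Removing the control.* Set
$$
u(t)=\sigma^+(Y_{[t]})\big(a(X_t)-a(Y_{[t]})-4\varepsilon\kappa\,g(Z(t))\big).
$$
On the event $\{\Delta\le\varepsilon\}$ the indicator equals one throughout $[0,T]$. Almost surely on this event,
$$
dY=\big(a(X_t)-4\varepsilon\kappa g(Z)\big)dt+\sigma(Y_{[t]})\,dW
=a(Y_{[t]})\,dt+\sigma(Y_{[t]})\,dW^u,
$$
which means that $Y=\Phi_h(x,W^u)$.

We have $\sup_{t\le T}\|Y_{[t]}-X_t\|\le\varepsilon+\Delta\to0$ a.s. For each sample path the set $\{X_t:0\le t\le T\}$ is compact. Continuity of $a$ therefore gives $\sup_{t\le T}|a(X_t)-a(Y_{[t]})|\to0$ a.s. Together with (C), (2) and (3), this shows that $\int_0^T|u|^2dt\to0$ in probability. By Lemma 3,
$$
d_{TV}\big(Y,\Phi_h(x,W)\big)\le\mathbb P(\Delta>\varepsilon)+d_{TV}(W^u,W)\to0 .
$$
Since $Y\to X$ uniformly by (3), the proposition follows. ∎

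## 4. Existence, and the Feller and Markov properties

Existence follows from Skorokhod's classical compactness argument. We let the initial segment vary, because this also gives the remaining assertions.

**Proposition 5.** *Assume (A), and let $\sigma$ be continuous with at most linear growth. If $h_k\to0$ and $x_k\to x$, then the processes $Y^k=\Phi_{h_k}(x_k,W)$ are tight. Every limit law is the law of a weak solution of (1).*

*Proof.* Fix $T$ and $R>\sup_k\|x_k\|$. Let $\tau$ be the first time that $|Y^k|$ reaches $R$. Below, constants may depend on $T$ but not on $k$, and only $C_R$ depends on $R$. The coefficients are bounded before $\tau$, so
$$
\mathbb E|Y^k(t\wedge\tau)-Y^k(s\wedge\tau)|^4\le C_R|t-s|^2,\qquad s,t\in[0,T]. \tag{4}
$$
By Kolmogorov's criterion, the stopped processes are tight.

Let $M(t)=1+\sup_{-r\le s\le t\wedge\tau}|Y^k(s)|^2$. For $t<\tau$, assumption (A) gives
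$$
\langle a(Y^k_{[t]}),Y^k(t)\rangle\le KM(t)+C_R|Y^k(t)-Y^k([t])| .
$$
Apply Itô's formula to $|Y^k|^2$, take the supremum and square. Doob's inequality and (4) yield
$$
\mathbb EM(t)^2\le C+C\int_0^t\mathbb EM(s)^2ds+C_Rh_k,\qquad t\le T .
$$
By Gronwall's lemma, $\limsup_k\mathbb P(\tau\le T)\le C/R^4$. Since $R$ is arbitrary, $(Y^k)$ is tight.

Take a subsequence along which $(Y^k,W)$ converges in law. By Skorokhod's representation theorem, there are copies $(Y^k,W^k)$ converging a.s., locally uniformly, to a pair $(X,\widetilde W)$. Independence of future Brownian increments from the past is preserved in the limit. So $\widetilde W$ is a Brownian motion for the filtration generated by $(X,\widetilde W)$.

By continuity, $a(Y^k_{[t]})\to a(X_t)$ and $\sigma(Y^k_{[t]})\to\sigma(X_t)$ a.s., locally uniformly in $t$. Itô integrals converge in probability when their adapted càdlàg integrands and their driving Brownian motions converge in this way [KP, Theorem 2.2]. Hence $(X,\widetilde W)$ solves (1). ∎

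**Proof of Theorem 1.** Propositions 5 and 4 give existence and uniqueness in law. Consequently, the whole sequence in Proposition 5 converges in law to the solution.

For $f\in C_b(\mathcal C)$, put $P_tf(x)=\mathbb E_xf(X_t)$ and $P_t^hf(x)=\mathbb Ef(\Phi_h(x,W)_t)$. We have shown that
$$
P_t^{h_k}f(x_k)\to P_tf(x)\qquad\text{whenever }h_k\to0\text{ and }x_k\to x. \tag{5}
$$

*Feller property.* Let $x_k\to x$. By (5) with a constant initial segment, we can choose $h_k<1/k$ such that $|P_t^{h_k}f(x_k)-P_tf(x_k)|<1/k$. Then (5) gives $P_tf(x_k)\to P_tf(x)$.

*Markov property.* Fix $s>0$ and a bounded continuous function $G$ of the path on $[-r,s]$. The scheme $Y^k=\Phi_{s/k}(x,W)$ restarts at the grid point $s$ with independent noise. Hence
$$
\mathbb E\big[G(Y^k)f(Y^k_{s+t})\big]=\mathbb E\big[G(Y^k)\,P_t^{s/k}f(Y_s^k)\big].
$$
Let $k\to\infty$, using Skorokhod's representation, (5) and bounded convergence. We obtain
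$$
\mathbb E_x[G(X)f(X_{s+t})]=\mathbb E_x[G(X)P_tf(X_s)],
$$
which is the time-homogeneous Markov property. ∎

## 5. Complement: the contraction theorem

The ergodic rates in [KS] are deduced, through a general Harris-type theorem, from a contraction estimate [KS, Theorem 2.2]. We prove that estimate by letting the barrier shrink in time.

Let $\rho(x,y)=\min(1,N\|x-y\|^\gamma)$. For probability measures, let $\rho(\mu,\nu)$ be the infimum of $\int\rho\,d\pi$ over their couplings $\pi$. This is a metric, and it is at most $d_{TV}(\mu,\nu)$. Write $P_T(x,\cdot)$ for the transition probability.

**Theorem 6.** *Assume (A), (C) and (H). Let $T>r$ and $0<\gamma\le\min(1,\alpha,2\beta-1)$. There is $N_0$ such that, for every $N\ge N_0$,*
$$
\rho\big(P_T(x,\cdot),P_T(y,\cdot)\big)\le\theta\,\rho(x,y)
$$
*holds with $\theta=1$ for all $x,y$, and with some $\theta=\theta(B,N)<1$ for $x,y$ in any bounded set $B$. If also*
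$$
\langle a(x),x(0)\rangle\le K(1+|x(0)|^2),\qquad|\sigma(x)|\le K(1+|x(0)|), \tag{6}
$$
*then $B$ may be any set of the form $\{x:|x(0)|\le c\}$.*

This includes the endpoint value of $\gamma$, which is excluded in [KS].

*Proof.* **The construction.** Let $\varepsilon(t)=\varepsilon_0e^{-\lambda t}$ with $\lambda>0$, and let $\kappa,L\ge1$. Let $\bar g$ be a bounded continuous function on $\mathbb R^n$ that equals $g$ on $\{V\le L\}$. On $[0,T]$, consider
$$
dY=a(Y_t)\,dt+\sigma(Y_t)\,dW-4\kappa\varepsilon(t)\bar g(Z)\,dt,\qquad Y_0=y,\qquad Z=\frac{Y-X}{\varepsilon(t)} .
$$
Here $X$ either solves (1) with the same $W$, or is identically zero. In both cases a weak solution exists: apply Proposition 5 to the joint system, with time as an extra coordinate and $\varepsilon$ extended by constants outside $[0,T]$.

Put $\tau=T\wedge\inf\{t:V(Z(t))\ge L\}$ and $u=-4\kappa\varepsilon\,\sigma^+(Y_t)\bar g(Z)$. In both applications below, $|Z(0)|\le\frac12$, so $V(Z(0))<1$, and we choose $\kappa$ independent of $L$ so that Lemma 2 applies. It gives
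$$
\mathbb P(\tau<T)\le\frac{1+3\kappa T}{L},\qquad
J:=\mathbb E\int_0^\tau|u|^2dt\le16K^2(T+1)(\kappa\varepsilon_0)^2. \tag{7}
$$

The process $u$ is bounded. Under the Girsanov measure $\mathbb Q$ that makes $W^u$ a Brownian motion, $Y_T$ has law $P_T(y,\cdot)$ by Proposition 4. On $\mathcal F_\tau$, the density of $\mathbb Q$ is $e^{-\xi}$, where
$$
\xi=\int_0^\tau u\cdot dW+\tfrac12\int_0^\tau|u|^2dt,\qquad \mathbb E\xi=J/2,\qquad \mathbb E|\xi|\le\sqrt J+J/2 .
$$
For Borel $A$, the event $E=\{\tau=T,\ Y_T\in A\}$ belongs to $\mathcal F_\tau$. Pinsker's inequality on $\mathcal F_\tau$ therefore gives
$$
d_{TV}\big(Y_T,P_T(y,\cdot)\big)\le\mathbb P(\tau<T)+\tfrac12\sqrt J. \tag{8}
$$
If $\mathbb P(E)\ge\frac12$, Jensen's inequality conditional on $E$ gives
$$
P_T(y,A)\ge\mathbb E[e^{-\xi}\mathbf 1_E]\ge\tfrac12e^{-J-2\sqrt J}. \tag{9}
$$

**Nearby points.** Suppose $0<v:=\|x-y\|\le\frac12$. Let $X$ solve (1), and take $\varepsilon_0=2v$ and $\lambda=(\log4)/(T-r)$. Before $\tau$ we have $\|Y_t-X_t\|\le2v\le1$, and $Z$ has the form in Lemma 2 with
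$$
b=\lambda Z+\frac{a(Y_t)-a(X_t)}{\varepsilon(t)},\qquad S=\frac{\sigma(Y_t)-\sigma(X_t)}{\varepsilon(t)} .
$$
By (H), $\langle b,Z\rangle\le\lambda+Cv^{\alpha-1}$ and $|S|^2\le Cv^{2\beta-2}$. So we can take $\kappa=Cv^{\gamma-1}$, and (7) gives $\sqrt J\le Cv^\gamma$. Choose $L$ so large that $\mathbb P(\tau<T)\le v^\gamma$.

On $\{\tau=T\}$ we have $\|Y_T-X_T\|\le\varepsilon(T-r)=v/2$. By (8),
$$
\rho\big(P_T(x,\cdot),P_T(y,\cdot)\big)\le\mathbb E\rho(X_T,Y_T)+d_{TV}\big(Y_T,P_T(y,\cdot)\big)\le(2^{-\gamma}N+C)v^\gamma,
$$
with $C$ independent of $x$, $y$ and $N$. Choose $N_0\ge2$ with $2^{-\gamma}+C/N_0<1$. For $N\ge N_0$, we obtain a uniform contraction on all pairs with $\rho(x,y)<1$, since such pairs have $v<\frac12$. As $\rho\le1$, the bound with $\theta=1$ holds for all pairs.

**Distant points.** Choose $\delta$ with $N(2\delta)^\gamma=\frac12$, and let $y\in B$. Take $X\equiv0$ and $\varepsilon_0=1+2\sup_{z\in B}|z(0)|$. Choose $\lambda$ so that $\varepsilon(T-r)\le\delta$. Now $b=\lambda Z+a(Y_t)/\varepsilon(t)$ and $S=\sigma(Y_t)/\varepsilon(t)$.

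For $0\le t\le\tau$ we have $|Y(t)|\le\varepsilon_0$. If $B$ is bounded, then $\|Y_t\|$ is uniformly bounded as well. So (A) and linear growth, or else (6), let us choose $\kappa$ independently of $y\in B$. Take $L$ with $\mathbb P(\tau<T)\le\frac12$. On $\{\tau=T\}$ we have $\|Y_T\|\le\delta$, so (7) and (9) give
$$
p:=\inf_{y\in B}P_T\big(y,\{z:\|z\|\le\delta\}\big)>0 .
$$
For $x,y\in B$, the independent coupling now gives $\rho(P_T(x,\cdot),P_T(y,\cdot))\le1-p^2/2$. This is the required contraction when $\rho(x,y)=1$. ∎

## 6. Complement: the exponent 1/2 cannot be lowered

Below exponent 1/2, a Hölder coefficient can read the quadratic variation of the path. This lets us embed Peano's example of non-uniqueness in (1). I am not aware of an earlier statement of this fact.

**Theorem 7.** *Let $n=m=r=1$ and $a=0$. For every $\beta\in(0,\frac12)$ there is a $\beta$-Hölder function $\sigma:\mathcal C\to[1,\sqrt2]$ for which uniqueness in law fails from the initial segment $x(s)=s$.*

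*Proof.* Fix $\eta\in(\beta,\frac12)$ and put $p=\beta/\eta<1$. On $[0,\frac12]$, the equation $q'=1+|q-t|^p$ with $q(0)=0$ has the two solutions
$$
q_0(t)=t,\qquad q_1(t)=t+((1-p)t)^{1/(1-p)} .
$$
Both satisfy $1\le q_i'\le2$. Define $X^i_0=x$ and $X^i(t)=\int_0^t\sqrt{q_i'(s)}\,dW(s)$. For $\ell\in\{2^{-j}:j\ge1\}$, put
$$
R_\ell(y)=\frac1\ell\int_{\ell-1}^0|y(s)-y(s-\ell)|^2ds .
$$
We claim that
$$
\mathbb E\sup_{0\le t\le1/2}|R_\ell(X_t^i)-q_i(t)|\le C\sqrt\ell. \tag{10}
$$
Indeed, $R_\ell(X^i_t)=\int_{t+\ell-1}^tD(s)\,ds$, where $D(s)=|X^i(s)-X^i(s-\ell)|^2/\ell$. The whole range $s\le\ell$ contributes $O(\ell)$ in expectation, and $q_i(t)\le2\ell$ for $t\le\ell$. For $s\ge\ell$ we have $\mathbb ED(s)=(q_i(s)-q_i(s-\ell))/\ell$, whose integral over $[\ell,t]$ is $q_i(t)+O(\ell)$.

For fixed $s\in[0,\ell)$, the variables $D(s+k\ell)$ with $k\ge1$ and $s+k\ell\le\frac12$ are independent and have variance at most 8. By Doob's inequality, the maximum modulus of their centered partial sums has expectation $O(\ell^{-1/2})$. Integrating over $s\in[0,\ell)$ proves (10).

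Since $\sum_\ell\ell^{1/2-\eta}<\infty$, there is $M$ such that, for each $i$, with probability at least $\frac34$,
$$
|R_\ell(X_t^i)-q_i(t)|\le M\ell^\eta\qquad\text{for all }\ell\text{ and all }t\in[0,\tfrac12]. \tag{11}
$$
Let $\Gamma$ be the set of $y\in\mathcal C$ for which there is a number $\Psi(y)\in[0,1]$, necessarily unique, with $|R_\ell(y)-\Psi(y)|\le M\ell^\eta$ for all $\ell$. The seminorm $\sqrt{R_\ell}$ is at most $2\ell^{-1/2}\|\cdot\|$, and it is at most $\sqrt{1+M}$ on $\Gamma$. Hence
$$
|\Psi(y)-\Psi(z)|\le2M\ell^\eta+C\ell^{-1/2}\|y-z\|,\qquad y,z\in\Gamma .
$$
Taking $\ell$ comparable to $\|y-z\|$ when this distance is at most 1 shows that $\Psi$ is $\eta$-Hölder on $\Gamma$. Extend it to an $\eta$-Hölder function on $\mathcal C$ by McShane's formula $\inf_{z\in\Gamma}(\Psi(z)+C\|y-z\|^\eta)$. Then
$$
\sigma(y)=\Big(1+\min\{1,\,|\Psi(y)-1-y(-1)|^p\}\Big)^{1/2}
$$
is $\beta$-Hölder.

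For $t\le\frac12$ we have $1+X_t^i(-1)=t$. Thus $X^i$ solves (1) up to the stopping time
$$
\tau_i=\tfrac12\wedge\inf\{t\ge0:\Psi(X_t^i)\ne q_i(t)\},
$$
and $\tau_i=\frac12$ on the event (11).

Continue $X^i$ after $\tau_i$ by the Euler scheme with step $h$, and let $h\to0$ along a subsequence. These processes are tight because $\sigma$ is bounded. Their coefficient is evaluated with a lag of at most $h$, so the last part of the proof of Proposition 5 shows that the limit solves (1). By the portmanteau theorem, the limit gives probability at least $\frac34$ to the closed set $\{\Psi(X_{1/2})=q_i(\frac12)\}$. These sets are disjoint for $i=0$ and $i=1$, so the two solutions have different laws. ∎

Theorems 1 and 7 leave open the case of a general $\frac12$-Hölder coefficient.
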